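\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title[Free paths at the critical radius]{Long free paths in quasiperiodic Lorentz gases at the critical radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Lorentz gas on a planar cut-and-project set obtained from $\Z^3$, Kraemer, Schmiedeberg and Sanders predicted that the free path length follows a power law with exponent $-5$ at the radius where the last corridor closes. We prove the prediction, as a statement about the exponent of the distribution function, for almost every physical plane and for every totally irrational algebraic one. We show that it fails for certain other planes, and that an exact asymptotic power law never holds. We also find the tail exponent for generic cut-and-project sets of every dimension $d\geq2$ and every codimension.
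\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Free paths and horizons}
In a Lorentz gas a point particle moves among fixed balls of radius $r$, centered at the points of a discrete subset of $\R^d$. Let $\Phi(t)$ be the probability that a particle with random position and direction travels a distance $t$ without touching a ball. For a periodic configuration, the decay of $\Phi$ is governed by the affine subspaces which avoid all scatterers. An empty slab, or \emph{corridor}, gives $\Phi(t)\asymp t^{-1}$. As $r$ grows, one reaches a critical radius at which the last corridor has shrunk to a hyperplane. Proving a conjecture of Dettmann \cite{D}, N\'andori, Sz\'asz and Varj\'u \cite[Thm.~2]{NSV} showed that at this radius
\begin{equation}\label{periodic}
\Phi(t)\asymp f_d(t):=\begin{cases}t^{-2}&\text{if }3\leq d\leq5,\\ t^{-2}\log t&\text{if }d=6,\\ t^{-(d+2)/(d-2)}&\text{if }d>6.\end{cases}
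\end{equation}

For cut-and-project sets, the limit $r\to0$ was studied numerically by Wennberg \cite{W}, and Marklof and Str\"ombergsson \cite{MS} proved that the rescaled free path length has a limit distribution. Scatterers of fixed size were considered by Kraemer and Sanders \cite{KS}, who lifted the gas to a periodic billiard of higher dimension, and by Kraemer, Schmiedeberg and Sanders \cite{KSS}. The latter authors found that for a totally irrational plane in $\R^3$ the free paths remain unbounded at the critical radius. From simulations and a heuristic argument they predicted that the distance $\ell$ between consecutive collisions then has a density decaying like $\ell^{-5}$, which corresponds to $t^{-3}$ for $\Phi(t)$. Further simulations appear in \cite{MK}. To our knowledge no proof has been given. The results of \cite{NSV} do not apply to the lifted billiard, since its velocities are confined to a proper subspace and its obstacle has edges.

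Here we settle this problem, and we prove the counterpart of \eqref{periodic} for generic cut-and-project sets. The proof splits a lattice which avoids a long tube into parallel layers. Such decompositions are used for tail estimates by Str\"ombergsson \cite{S} and, for quasicrystals and together with renormalization by units, by Hammarhjelm, Str\"ombergsson and Yu \cite{HSY}. Inside a layer we argue by duality, as is done for ergodization times of linear flows in \cite{BBB,B}.

\subsection{The critical radius for cut-and-project sets}
Let $d\geq2$, $m\geq1$ and $n=d+m$. Let $E\subset\R^n$ be a subspace of dimension $d$, put $F=E^\perp$, and write $y=y_E+y_F$ for $y\in\R^n$. Let $\cW\subset F$ be a compact convex polytope with non-empty interior. For $x\in\R^n/\Z^n$ the scatterers are centered at the points of
\[
\mathcal P_x=\{y_E: y\in\Z^n+x,\ y_F\in\cW\}.
\]
They are allowed to overlap. Let $\cO$ be the sum of $\cW$ and the closed ball of radius $r$ about the origin in $E$. For a unit vector $v\in E$ put $\cZ(t,v)=\cO+[0,t]v$. We define
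\begin{equation}\label{Phi}
\Phi(t)=\operatorname{Prob}\bigl((\Z^n+x)\cap\cZ(t,v)=\emptyset\bigr),
\end{equation}
where $x$ and $v$ are independent and uniformly distributed. We always assume:
\begin{itemize}
\item[(H1)] Any two linearly independent vectors in $\Z^n$ have linearly independent projections to $E$.
\end{itemize}
In particular $k_E\neq0$ for all non-zero $k\in\Z^n$, so the action of $E$ on the torus is uniquely ergodic. Hence \eqref{Phi} also equals the average over the starting point and direction in any one configuration $\mathcal P_x$.

For a compact set $K$ let $\wid(K,\xi)=\max_{y\in K}\xi\cdot y-\min_{y\in K}\xi\cdot y$. If $\wid(\cO,k)=2r|k_E|+\wid(\cW,k)$ is less than $1$ for some non-zero $k\in\Z^n$, there are corridors orthogonal to $k_E$. The \emph{critical radius} is
\begin{equation}\label{rc}
r_c=\max_{k\in\Z^n\setminus\{0\}}\frac{1-\wid(\cW,k)}{2|k_E|}.
\end{equation}
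The supremum is positive since $|k_F|$ can be arbitrarily small. It is attained because, for each $r>0$, only finitely many $k$ satisfy $\wid(\cO,k)\leq1$. See also Remark \ref{above}.

From now on $r=r_c$. Thus $\wid(\cO,k)\geq1$ for all non-zero $k\in\Z^n$. We call $k$ \emph{critical} if equality holds. There are finitely many critical vectors, and they are primitive. Our second standing assumption is:
\begin{itemize}
\item[(H2)] For each critical $k$, the function $w\mapsto k\cdot w$ attains its maximum and its minimum on $\cW$ at single points $w^+$ and $w^-$.
\end{itemize}

\begin{remark}
Condition (H1) holds for almost every $E$ in the Grassmannian. For the canonical window, the projection of $[-\frac12,\frac12]^n$ to $F$, condition (H2) holds if no coordinate of $k_F$ vanishes for any non-zero $k\in\Z^n$. This is again true for almost every $E$. For $(d,m)=(2,1)$, both conditions hold, for every interval $\cW$, exactly when the coordinates of the normal of $E$ are rationally independent. This is what we mean by a totally irrational plane. The Penrose and Ammann--Beenker sets do not satisfy (H1) and are not treated here.
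\end{remark}

For fixed $v$, the set $\{s\in\R:(\Z^n+x)\cap(\cO+sv)=\emptyset\}$ is a stationary random open set. Let $\sigma(A)$ be the expected number, per unit length, of its components whose length lies in $A$, averaged over $v$. Up to normalization, $\sigma$ is the distribution of the distance between consecutive collisions. For almost every $v$ the linear flow on the torus is minimal, so all components are bounded. Therefore, with $N(t)=\sigma((t,\infty))$,
\begin{equation}\label{N}
\Phi(t)=\int(\ell-t)^+\,d\sigma(\ell)=\int_t^\infty N(s)\,ds.
\end{equation}

\subsection{Main results; the tail at the critical radius}
All estimates are for large $t$. The constants $c,C$, and those implied by $\ll$ and $\asymp$, may depend on $E$, $\cW$ and $\ve$.

First let $d=2$. Given a critical $k$, let $u$ span $E\cap k^\perp$, extend $k$ to a basis $k,l_0,\ldots,l_m$ of $\Z^n$, and put
\[
\alpha_k=\Bigl(\frac{l_1\cdot u}{l_0\cdot u},\ldots,\frac{l_m\cdot u}{l_0\cdot u}\Bigr)\in\R^m.
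\]
By (H1), $\alpha_k$ is well defined, and its coordinates and $1$ are rationally independent. Write $\|\cdot\|$ for the distance to $\Z$. Recall that $\alpha$ is \emph{badly approximable} if $\|a\cdot\alpha\|\gg|a|^{-m}$ for all non-zero $a\in\Z^m$. Let $\omega(\alpha)\in[m,\infty]$ be the supremum of those $\theta$ for which $\|a\cdot\alpha\|\leq|a|^{-\theta}$ has infinitely many solutions.

\begin{thm}\label{plane}
Let $d=2$, $\gamma=1+2/m$ and $\omega=\max\omega(\alpha_k)$, the maximum being over the critical vectors.
\begin{enumerate}
\item[(i)] We have $\Phi(t)\gg t^{-\gamma}$. Moreover $\Phi(t)\asymp t^{-\gamma}$ if and only if every $\alpha_k$ is badly approximable, and then $N(t)\asymp t^{-\gamma-1}$.
\item[(ii)] We have
\[
\limsup_{t\to\infty}\frac{\log\Phi(t)}{\log t}=-1-\frac2\omega.
\]
If $\omega=m$, then $\Phi(t)=t^{-\gamma+o(1)}$ and $N(t)=t^{-\gamma-1+o(1)}$. This is the case for almost every $E$, and whenever $E$ is spanned by vectors with algebraic coordinates.
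\item[(iii)] For almost every $E$, the bound $\Phi(t)\ll t^{-\gamma}(\log t)^{2/m+\ve}$ holds for every $\ve>0$ and fails for $\ve=0$.
\end{enumerate}
\end{thm}

For $m=1$ we obtain $N(t)=t^{-4+o(1)}$ in (ii), which is the integrated form of the exponent $-5$. This applies to the plane used in the simulations of \cite{KSS}, whose normal is algebraic. The heuristic in \cite{KSS} rests on the conjecture that a linear flow of irrational slope on the $2$-torus meets every disc of radius $s$ in time $O(1/s)$. By (i), the resulting order of magnitude is exact only for badly approximable slopes.

The next result shows that the prediction cannot be read as a statement about the density.

\begin{thm}\label{sparse}
Let $d=2$. The part of the support of $\sigma$ in $[T,2T]$ is covered by intervals of length $4r_c$, whose number is $O(1)$ if every $\alpha_k$ is badly approximable, and $O((\log T)^{1+\ve})$ for almost every $E$. For no $E$ and $\cW$ does $t^\gamma\Phi(t)$ tend to a finite limit.
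\end{thm}

In higher dimension the fluctuations in Theorem \ref{plane}(iii) disappear.

\begin{thm}\label{high}
Let $d\geq3$. For almost every $E$, and every $\cW$ satisfying \textup{(H2)},
\[
\Phi(t)\asymp f_{d+2m}(t)\qquad\text{and}\qquad N(t)\asymp t^{-1}f_{d+2m}(t).
\]
\end{thm}

\begin{remark}
Thus the gas has the tail of a periodic gas of dimension $d+2m$. Each internal dimension counts twice because a cap of $\cO$ of depth $h$ has size $\sqrt h$ in the tangential physical directions and size $h$ in the internal ones.
\end{remark}

\subsection{An example}
The following family shows that all the behaviors in Theorem \ref{plane} occur.

\begin{prop}\label{example}
Let $\nu\in\R^3$ be a unit vector with rationally independent coordinates, such that $0<\nu_1\leq\frac16$ and $\nu_1<\min(\nu_2,\nu_3)$. Let $E=\nu^\perp$ and let $\cW$ be the canonical window. Then the only critical vectors are $\pm e_1$, and one may take $\alpha_{e_1}=-\nu_2/\nu_3$. If $\nu_2/\nu_3$ is a quadratic irrational, then
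\[
t^3\Phi(t)=P(\log t)+o(1),
\]
where $P$ is continuous, positive, periodic and not constant.
\end{prop}

The ratio $\nu_2/\nu_3$ can be any positive irrational number, so $\omega$ takes every value in $[1,\infty]$. Hence the upper limit in Theorem \ref{plane}(ii) takes every value in $[-3,-1]$.

\section{Preliminaries}

\subsection{Lattices avoiding convex bodies}
We write $\Lambda^*$ for the dual of a lattice $\Lambda$.

\begin{lem}\label{flat}
Let $\Lambda$ be a lattice and $K$ a convex body in $\R^j$.
\begin{enumerate}
\item[(a)] If the interior of $K$ misses a translate of $\Lambda$, then $\wid(K,\xi)\leq c_j$ for some non-zero $\xi\in\Lambda^*$. Here $c_j$ depends only on $j$.
\item[(b)] For every non-zero $\xi\in\Lambda^*$, a uniformly random translate of $\Lambda$ meets $K$ with probability at most $\wid(K,\xi)$.
\item[(c)] If $K=-K$ and every translate of $\Lambda$ meets $K$, then every translate of $\Lambda$ has at most $2^j\vol(K)/\covol(\Lambda)$ points in $K$.
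\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Khinchin's flatness theorem; see \cite{KL}. For (b), note that $\xi\cdot y$ is constant modulo $1$ on each translate, and that this constant is uniformly distributed. In (c), $K$ contains a measurable fundamental domain for $\Lambda$. Its translates by the points in question are disjoint subsets of $2K$.
\end{proof}

\subsection{Layers and coordinates}\label{layers}
Fix a primitive $k\in\Z^n$. Put $\kappa=|k_E|$ and $E_k=E\cap k^\perp$. Let $J$ be the orthogonal projection onto $k_E^\perp=E_k\oplus F$. Since $k\cdot k_E\neq0$, the map $J$ is injective on every hyperplane orthogonal to $k$. Hence $\Lambda_k=J(\Z^n\cap k^\perp)$ is a lattice in $E_k\oplus F$. As $k$ is primitive,
\begin{equation}\label{dual}
\Lambda_k^*=\bigl\{l-\kappa^{-2}(l\cdot k_E)k:\ l\in\Z^n\bigr\}.
\end{equation}
If $\xi$ corresponds to $l$ in \eqref{dual}, then $\xi_E$ is the projection of $l$ to $E_k$. By (H1), $\xi_E\neq0$ unless $\xi=0$.

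Let $S_k$ be the unit sphere of $E_k$, with uniform probability measure $du$; for $d=2$ it consists of two points. We write unit vectors in $E$ as
\[
v=(\cos\varphi)u+(\sin\varphi)\kappa^{-1}k_E,\qquad u\in S_k,\quad|\varphi|\leq\pi/2.
\]
The uniform measure in $v$ is proportional to $\cos^{d-2}\varphi\,d\varphi\,du$.

Let $M=\max_{y\in\cO}k\cdot y$, and define $\eta\in[-\frac12,\frac12)$ by $\eta\equiv M-k\cdot x\pmod1$. The \emph{$j$-th layer} is the part of $\Z^n+x$ in the hyperplane $k\cdot y=M-\eta+j$. For random $x$, the number $\eta$ is uniformly distributed. Given $\eta$, the image of each layer under $J$ is a uniformly random translate of $\Lambda_k$. Put
\[
\cO_h=J\bigl(\cO\cap\{k\cdot y=M-h\}\bigr),\qquad h(s)=\eta+s\kappa\sin\varphi.
\]
The section of $\cO+sv$ by the hyperplane of the $j$-th layer is mapped by $J$ onto
\begin{equation}\label{section}
\cO_{h(s)-j}+(s\cos\varphi)u.
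\end{equation}

\subsection{Sections of the obstacle}
For $h\geq0$ let
\[
B(h)=\{p+w:\ p\in E_k,\ w\in F,\ |p|\leq\sqrt h,\ |w|\leq h\}.
\]
If $k$ is critical, then $\cO_h$ is non-empty exactly for $0\leq h\leq1$.

\begin{lem}\label{caps}
Let $k$ be critical. For $0\leq h\leq1$,
\[
\cO_h\subset w^++CB(h)\qquad\text{and}\qquad\cO_{1-h}\subset w^-+CB(h).
\]
If $0<h\leq h'\leq1-h$, then $\cO_{h'}$ contains a translate of $cB(h)$.
\end{lem}

\begin{proof}
A point $p+w$ lies in $\cO_h$ if and only if $w\in\cW$ and $|p|^2+z^2\leq r^2$, where $z$ is determined by
\begin{equation}\label{depth}
h=\kappa(r-z)+k\cdot(w^+-w).
\end{equation}
Both terms on the right are then non-negative. Hence $|p|^2\leq2rh/\kappa$. Also $|w-w^+|\ll k\cdot(w^+-w)\leq h$, by (H2) and since $\cW$ is a polytope. This gives the first inclusion, and the second is symmetric.

Next let $h\leq\kappa r$. On the polytope $w^++\frac h2(\cW-w^+)$, which contains a ball of radius $\gg h$, the last term in \eqref{depth} is at most $h/2$. For $w$ in this polytope we have $z\geq0$ and $r^2-z^2\geq rh/(2\kappa)$. So $\cO_h$ contains a translate of $cB(h)$. The same holds for $\cO_{1-h}$, and by convexity for the sections in between. The case $\kappa r<h\leq\frac12$ follows on decreasing $c$.
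\end{proof}

\section{The order of $\Phi(t)$}

\subsection{Main result}
For $\xi\in\Lambda_k^*$ put $\hgt(\xi)=\max(1,|\xi_E|^2,|\xi_F|)$. For $u\in S_k$ define
\[
Q_k(t,u)=\min\bigl\{\hgt(\xi):\ \xi\in\Lambda_k^*\setminus\{0\},\ |\xi\cdot u|\leq1/t\bigr\}.
\]
This is non-decreasing in $t$. Let $\beta=m+\frac{d-2}2$. For $t,H\geq1$ the convex body given by $|\xi\cdot u|\leq1/t$, $|\xi_E|\leq\sqrt H$ and $|\xi_F|\leq H$ has volume $\asymp H^\beta/t$. So Minkowski's theorem gives
\begin{equation}\label{Mink}
Q_k(t,u)\ll t^{1/\beta}.
\end{equation}
Theorems \ref{plane} and \ref{high} are consequences of the following estimate, which needs no Diophantine condition.

\begin{thm}\label{general}
Let
\[
\Psi(t)=\frac1t\sum_{k\ \mathrm{critical}}\int_{S_k}\frac{du}{Q_k(t,u)^2}.
\]
There is a constant $C$ such that $\Psi(8t)\ll\Phi(t)\ll\Psi(t/C)$.
\end{thm}

We record two facts for later use. If $d\geq3$ and $\xi\neq0$, then
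\begin{equation}\label{band}
\int_{S_k}\mathbf 1\{|\xi\cdot u|\leq1/t\}\,du\asymp\min\Bigl(1,\frac1{t|\xi_E|}\Bigr).
\end{equation}
Applying this to one fixed $\xi$ gives
\begin{equation}\label{trivial}
\Psi(t)\gg t^{-2}\qquad(d\geq3).
\end{equation}
Secondly, since $N$ is non-increasing, \eqref{N} gives, for every $A>1$,
\begin{equation}\label{diff}
\frac{\Phi(t)-\Phi(At)}{At}\leq N(t)\leq\frac{2\Phi(t/2)}t.
\end{equation}
All our claims about $N$ follow from those about $\Phi$ by \eqref{diff}. One takes $A$ to be a large constant, except in Theorem \ref{plane}(ii), where one takes $A=t^\ve$ and lets $\ve\to0$.

\subsection{Proof of Theorem \ref{plane} using Theorem \ref{general}}\label{secplane}
Let $d=2$. Then $Q_k(t,u)$ does not depend on the sign of $u$, and we denote it by $Q_k(t)$. Put
\[
q_k(t)=\min\{|a|:\ a\in\Z^m\setminus\{0\},\ \|a\cdot\alpha_k\|\leq1/t\},\qquad q(t)=\min_{k\ \mathrm{critical}}q_k(t).
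\]
These functions tend to infinity. Taking $l=\sum_{j=0}^ma_jl_j$ in \eqref{dual} identifies $\Lambda_k^*$ with $\Z^{m+1}$, and
\[
|\xi_E|=|\xi\cdot u|=|l_0\cdot u|\,|a_0+a\cdot\alpha_k|,\qquad a=(a_1,\ldots,a_m).
\]
If $\xi\neq0$ and this quantity is small, then $a\neq0$ and $\hgt(\xi)\asymp|a|$. Hence $Q_k(t)\asymp q_k(|l_0\cdot u|t)$, and Theorem \ref{general} becomes
\begin{equation}\label{planar}
t^{-1}q(Ct)^{-2}\ll\Phi(t)\ll t^{-1}q(t/C)^{-2}.
\end{equation}

By \eqref{Mink}, $q(t)\ll t^{1/m}$. From the definitions, $q(t)\gg t^{1/m}$ if and only if every $\alpha_k$ is badly approximable, and $\liminf\log q(t)/\log t=1/\omega$. This proves (i) and the formula in (ii). When $\omega=m$, that formula and the lower bound in (i) give $\Phi(t)=t^{-\gamma+o(1)}$.

If $E$ is spanned by algebraic vectors, then $\alpha_k$ is algebraic. By the theorems of Roth and Schmidt \cite{Sch}, $\omega(\alpha)=m$ for every algebraic $\alpha\in\R^m$ whose coordinates and $1$ are rationally independent.

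For the remaining claims we use the Khintchine--Groshev theorem \cite{Sp}. It states that, for $\psi$ with $j^{m-1}\psi(j)$ decreasing, the inequality $\|a\cdot\alpha\|\leq\psi(|a|)$ has finitely many solutions for almost all $\alpha$ if $\sum j^{m-1}\psi(j)<\infty$, and infinitely many for almost all $\alpha$ otherwise.

Fix a primitive $k$ and let $E$ be uniformly random. By rotational invariance, the line $E\cap k^\perp$ is uniformly distributed in $k^\perp$, so the law of $\alpha_k$ is absolutely continuous. Thus, for almost every $E$, the conclusions of the theorem apply to $\alpha_k$ for all primitive $k$. The choice $\psi(j)=j^{-m}(\log j)^{-1-\ve}$ gives $\omega=m$ and
\begin{equation}\label{ae}
q(t)^m\gg t(\log t)^{-1-\ve}.
\end{equation}
The choice $\psi(j)=j^{-m}(\log j\log\log j)^{-1}$ gives $q(t)^m\ll t(\log t\log\log t)^{-1}$ along a sequence $t\to\infty$. By \eqref{planar}, this completes the proof of (ii) and (iii).\qed

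\subsection{Proof of Theorem \ref{high} using Theorem \ref{general}}
We first identify the conditions needed on $E$.

\begin{lem}\label{dioph}
Let $d\geq3$. For almost every $E$, every primitive $k$ and all $H\geq1$,
\begin{equation}\label{D1}
\sum_{\substack{\xi\in\Lambda_k^*\setminus\{0\}\\ \hgt(\xi)\leq H}}\frac1{|\xi_E|}\ll_kH^\beta.
\end{equation}
If $(d,m)=(4,1)$, we also have $|\xi_E\wedge\xi'_E|\gg_kH^{-6}$ for all linearly independent $\xi,\xi'\in\Lambda_k^*$ of height at most $H$.
\end{lem}

\begin{proof}
It suffices to treat one $k$. For $R\geq1$ there are $O(R^{d-1}H^m)$ vectors $\xi$ with $|\xi_E|\leq R$ and $|\xi_F|\leq H$. Summing over dyadic $R\leq2\sqrt H$ shows that the terms with $|\xi_E|\geq1$ contribute $O(H^\beta)$.

Let $\Gamma$ be the orthogonal projection of $\Z^n$ to $k^\perp$. It is a lattice of rank $n-1$ which does not depend on $E$. By \eqref{dual}, the vectors $\xi\in\Lambda_k^*$ correspond linearly and bijectively to the vectors $g\in\Gamma$. Here $|\xi|\asymp|g|$ and $\xi_E=\pi g$, where $\pi$ is the orthogonal projection onto $E_k$.

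For random $E$, the space $E_k$ is uniformly distributed among the subspaces of $k^\perp$ of dimension $d-1$. So $|\pi g|/|g|$ is distributed as the length of a random vector in the unit ball of $\R^{d-1}$ with density proportional to $(1-|p|^2)^{m/2-1}$. Since $d-1\geq2$, the variable $X_g=|\pi g|^{-1}\mathbf 1\{|\pi g|<1\}$ has expectation $O(|g|^{1-d})$ for $|g|\geq2$. Hence $\sum_{|g|\geq2}|g|^{-m-1/2}X_g$ has finite expectation, and is finite almost surely. The terms of \eqref{D1} with $|\xi_E|<1$ therefore contribute $O(H^{m+1/2})$. As $m+\frac12\leq\beta$, this proves \eqref{D1}.

Now let $(d,m)=(4,1)$. Then $E_k$ is the orthogonal complement of a uniform unit vector $z$ in $k^\perp\cong\R^4$. For independent $g,g'\in\Gamma$, the ratio $|\pi g\wedge\pi g'|/|g\wedge g'|$ is the length of the projection of $z$ to the plane orthogonal to $g$ and $g'$. It is at most $\ve$ with probability at most $\ve^2$. By the Borel--Cantelli lemma, almost surely this ratio is $\gg(|g||g'|)^{-3}$ for all such pairs. Since $|g\wedge g'|\gg1$ and $|g|,|g'|\ll H$, the last claim follows.
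\end{proof}

Let $E$ be as in the lemma and let $k$ be critical. Let $\mu_t(H)$ be the measure of $\{u\in S_k:Q_k(t,u)\leq H\}$. Then
\begin{equation}\label{layercake}
\int_{S_k}\frac{du}{Q_k(t,u)^2}=2\int_1^\infty\mu_t(H)\,\frac{dH}{H^3}.
\end{equation}
By \eqref{band} and \eqref{D1}, $\mu_t(H)\ll\min(1,H^\beta/t)$. So \eqref{layercake} is $O(t^{-1})$, $O(t^{-1}\log t)$ or $O(t^{-2/\beta})$ according as $\beta<2$, $\beta=2$ or $\beta>2$. Since $d+2m=2\beta+2$, this says that $\Psi(t)\ll f_{d+2m}(t)$. The matching lower bound is \eqref{trivial} if $\beta<2$, and follows from \eqref{Mink} if $\beta>2$.

There remains the case $\beta=2$, that is, $(d,m)=(4,1)$. Let $H_0\leq H\leq t^{1/20}$, with $H_0$ a large constant. There are $\asymp H^{5/2}$ non-zero vectors in $\Lambda_k^*$ of height at most $H$. Let $\Xi$ contain one vector from each pair $\pm\xi$ of primitive ones. Each $\xi\in\Xi$ has at most $2\sqrt H/|\xi_E|$ non-zero multiples of height at most $H$. Hence
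\[
\sum_{\xi\in\Xi}|\xi_E|^{-1}\gg H^2.
\]
By \eqref{D1} we have $t|\xi_E|\geq1$ on $\Xi$. So the measures of the bands $\{u:|\xi\cdot u|\leq1/t\}$, $\xi\in\Xi$, have sum $\gg H^2/t$.

If $u$ lies in the bands of two distinct $\xi,\xi'\in\Xi$, its projection to the span of $\xi_E,\xi'_E$ has length at most
\[
\frac{|\xi_E|+|\xi'_E|}{t\,|\xi_E\wedge\xi'_E|}\ll\frac{H^{13/2}}t.
\]
As $S_k$ is a $2$-sphere, the intersection has measure $O(H^{13}/t^2)$. The sum over all pairs is $O(H^{18}/t^2)=o(H^2/t)$. By inclusion and exclusion, $\mu_t(H)\gg H^2/t$ throughout our range of $H$. Now \eqref{layercake} gives $\Psi(t)\gg t^{-2}\log t$.\qed

\subsection{The lower bound}
We turn to the proof of Theorem \ref{general}. Let $k$ be critical, and put
\[
\delta=\max_{0\leq s\leq t}|h(s)|.
\]
If $\delta<1$, then by \eqref{section} only the hyperplanes of the layers $j=0$ and $j=-1$ can meet $\cZ(t,v)$. By Lemma \ref{caps}, the images of these two sections under $J$ lie in
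\begin{equation}\label{tubes}
w^++CB(\delta)+[0,t]u\qquad\text{and}\qquad w^-+CB(\delta)+[0,t]u,
\end{equation}
respectively.

Fix $u\in S_k$, and let $\xi$ attain the minimum $Q=Q_k(8t,u)$. If $\delta\leq c/Q$ with $c$ small, each set in \eqref{tubes} has width in the direction $\xi$ at most
\[
t|\xi\cdot u|+2C\bigl(\sqrt\delta\,|\xi_E|+\delta|\xi_F|\bigr)\leq\tfrac18+2C(\sqrt c+c)\leq\tfrac14.
\]
By Lemma \ref{flat}(b), given $\eta$ and $v$, the probability that $\Z^n+x$ misses $\cZ(t,v)$ is then at least $\frac12$.

The condition $\delta\leq c/Q$ holds if $|\eta|$ and $t\kappa|\sin\varphi|$ are both at most $c/(2Q)$. These pairs $(\eta,\varphi)$ have measure $\gg t^{-1}Q^{-2}$. Integrating over $u$ and averaging over the finitely many critical $k$, we obtain $\Phi(t)\gg\Psi(8t)$.

\subsection{The upper bound}
The main step is to apply the flatness theorem twice, first in $\R^n$ and then inside a layer.

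\begin{lem}\label{key}
Let $t$ be large, and suppose that the interior of $\cZ(t,v)$ misses $\Z^n+x$. Then there is a primitive $k$, in a finite set depending only on $E$ and $\cW$, for which the coordinates of Section \ref{layers} satisfy $|\sin\varphi|\ll1/t$ and one of the following holds.
\begin{enumerate}
\item[(a)] The vector $k$ is critical and $\delta\ll Q_k(t/C,u)^{-1}$.
\item[(b)] The vector $k$ is not critical and $Q_k(t/C,u)\ll1$.
\end{enumerate}
If $d=2$, then \textup{(b)} does not occur.
\end{lem}

\begin{proof}
By Lemma \ref{flat}(a) there is a primitive $k$ with
\begin{equation}\label{first}
\wid(\cZ(t,v),k)=\wid(\cO,k)+t\kappa|\sin\varphi|\leq c_n.
\end{equation}
So $k$ lies in a finite set and $|\sin\varphi|\ll1/t$. Put $\rho=\min(\delta,\frac12)$ if $k$ is critical, and $\rho=1$ otherwise. We may assume $\rho>0$.

We claim that there are $j\in\Z$, numbers $s_1,s_2\in[0,t]$ with $s_2-s_1\gg t$, and points $b_1,b_2$ such that
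\begin{equation}\label{claim}
b_i+cB(\rho)\subset\cO_{h(s_i)-j}\quad(i=1,2),\qquad b_2-b_1\in CB(\rho),
\end{equation}
and such that the hyperplane of the $j$-th layer meets the interior of $\cZ(t,v)$.

Suppose first that $k$ is not critical, say $\wid(\cO,k)=1+2\ve_k$ with $\ve_k>0$. Choose $j$ with $h(0)-j\in[\ve_k,1+\ve_k]$. By \eqref{first}, $h(s)-j$ stays in $[\ve_k/2,1+3\ve_k/2]$ for $0\leq s\leq ct$. The corresponding sections of $\cO$ lie in a bounded set and contain balls of a fixed radius. This proves the claim in this case.

Now let $k$ be critical. Since $|h(0)|\leq\frac12$, there is $s_0\in[0,t]$ with $|h(s_0)|=\rho$. The affine function $h$ varies by at most $\min(2\delta,c_n)\ll\rho$ on $[0,t]$. Hence $|h(s)-h(s_0)|\leq\rho/2$ on an interval $[s_1,s_2]\subset[0,t]$ of length $\gg t$. Take $j=0$ if $h(s_0)>0$, and $j=-1$ otherwise. Then $h(s)-j\in[\rho/2,1-\rho/2]$ on this interval, and Lemma \ref{caps} provides $b_1,b_2$. Also $|h(s_i)|\leq3\rho/2$, so the same lemma places both points in $w^++CB(\rho)$ or both in $w^-+CB(\rho)$. The claim follows.

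The relative interior of the section of $\cZ(t,v)$ by this hyperplane lies in the interior of $\cZ(t,v)$, so it misses the $j$-th layer. Apply Lemma \ref{flat}(a) to the image of the section under $J$ and to $\Lambda_k$. We obtain a non-zero $\xi\in\Lambda_k^*$ in whose direction this image has width $O(1)$. By \eqref{section} and \eqref{claim},
\[
\sqrt\rho\,|\xi_E|+\rho|\xi_F|\ll1\qquad\text{and}\qquad\bigl|\xi\cdot(b_2-b_1)+(s_2-s_1)(\cos\varphi)\,\xi\cdot u\bigr|\ll1.
\]
The first bound gives $\hgt(\xi)\ll1/\rho$ and $|\xi\cdot(b_2-b_1)|\ll1$. The second then gives $|\xi\cdot u|\ll1/t$. Thus $Q_k(t/C,u)\ll1/\rho$. This proves (b) when $k$ is not critical. It proves (a) when $k$ is critical, because $\delta\leq\frac12+c_n$ implies $\delta\ll\rho$.

In case (b), $\xi$ belongs to a fixed finite set and $\xi_E\neq0$. For $d=2$ we have $|\xi\cdot u|=|\xi_E|$, so this case is impossible for large $t$.
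\end{proof}

In case (a), both $|\eta|$ and $t|\sin\varphi|$ are $O(Q_k(t/C,u)^{-1})$. The set of such $(x,v)$ has measure $O(\Psi(t/C))$. In case (b) we have $d\geq3$ and $|\sin\varphi|\ll1/t$, and by \eqref{band} the vector $u$ lies in a set of measure $O(1/t)$. This case contributes $O(t^{-2})$, which is $O(\Psi(t/C))$ by \eqref{trivial}. The proof of Theorem \ref{general} is complete.\qed

\begin{remark}\label{above}
If $r>r_c$, the argument for case (b) applies to every $k$. Hence for $d=2$ the free paths are then bounded. So \eqref{rc} is the radius separating infinite from finite horizon, which is how the critical radius is defined in \cite{KSS}.
\end{remark}

\section{The lengths of long free paths}
In this section we prove Theorem \ref{sparse}. Let $d=2$, let $T$ be large, and consider a free flight of length $\ell\in[T,2T]$ between two scatterers. After translating $x$, we may assume that it starts at the origin. Then the interior of $\cZ(\ell,v)$ misses $\Z^n+x$, and there are points $y,y'\in\Z^n+x$ with $y\in\cO$ and $y'\in\cO+\ell v$. The integer vector $z=y'-y$ satisfies
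\begin{equation}\label{length}
\bigl|\,|z_E|-\ell\,\bigr|\leq2r.
\end{equation}

By Lemma \ref{key} there is a critical $k$ with $\delta\ll Q_k(T/C)^{-1}$. In particular $\delta<1$, so $y$ and $y'$ lie in the layers $0$ and $-1$, and \eqref{tubes} applies. Hence $j=k\cdot z$ belongs to $\{0,\pm1\}$, and for a large constant $A$,
\[
Jz\in j(w^+-w^-)+K,\qquad K=\bigl\{p+w:\ |p|\leq3T,\ |w|\leq A/Q_k(T/A)\bigr\}\subset E_k\oplus F.
\]

If $A\geq c_{n-1}$, then every translate of $\Lambda_k$ meets $K$. Indeed, otherwise Lemma \ref{flat}(a) would give a non-zero $\xi\in\Lambda_k^*$ with $|\xi_E|\leq A/T$ and $|\xi_F|\leq\frac12Q_k(T/A)$. For large $T$ this contradicts the definition of $Q_k$.

For given $k$ and $j$, the map $J$ sends $\{z\in\Z^n:k\cdot z=j\}$ bijectively onto a translate of $\Lambda_k$. So, by Lemma \ref{flat}(c), the number of possible $z$ is
\[
\ll\sum_{k\ \mathrm{critical}}T\,Q_k(T/A)^{-m}\ll T\,q(T/C)^{-m}.
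\]
This is $O(1)$ if every $\alpha_k$ is badly approximable. By \eqref{ae}, it is $O((\log T)^{1+\ve})$ for almost every $E$. Together with \eqref{length}, this proves the first assertion.

Suppose now that $t^\gamma\Phi(t)$ has a finite limit $a$. By Theorem \ref{plane}(i), $a>0$ and every $\alpha_k$ is badly approximable. Hence $[T,2T]$ contains an interval $[t_1,t_2]$ of length $\gg T$ with $\sigma([t_1,t_2])=0$. By \eqref{N}, $\Phi$ is affine on it. With $t_0=(t_1+t_2)/2$ we obtain
\[
0=\Phi(t_1)+\Phi(t_2)-2\Phi(t_0)=a\bigl(t_1^{-\gamma}+t_2^{-\gamma}-2t_0^{-\gamma}\bigr)+o(T^{-\gamma})\gg T^{-\gamma},
\]
a contradiction.\qed

\section{Details on the example}
We prove Proposition \ref{example}. Identify $F$ with $\R$ by $w=y\cdot\nu$. Then $\cW=[-L/2,L/2]$, where $L=\nu_1+\nu_2+\nu_3\in[1,\sqrt3]$.

\subsection{The critical vectors}
Put $z=|k\cdot\nu|$. The quotient in \eqref{rc} equals $(1-Lz)/(2\sqrt{|k|^2-z^2})$, and it is positive only if $z<1$. For such $k$ with $|k|^2\geq2$ it is at most
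\[
\frac{1-z}{2\sqrt{2-z^2}}\leq\frac1{2\sqrt2}.
\]
For $|k|=1$ it is strictly decreasing in $z$. For $k=e_1$ it is at least $\frac12(1-\sqrt3/6)>1/(2\sqrt2)$. So $\pm e_1$ are the only critical vectors. For $k=e_1$ we have $\kappa=(1-\nu_1^2)^{1/2}$ and $u=\pm\kappa^{-1}(0,\nu_3,-\nu_2)$. Taking $l_0=e_2$ and $l_1=e_3$ gives $\alpha_k=-\nu_2/\nu_3$.

\subsection{The periodic function}
Let $\nu_2/\nu_3$ be a quadratic irrational, hence badly approximable. The two signs of $u$ contribute equally to $\Phi$, since $\cO=-\cO$. Fix one of them, and define $a,b$ by $h(0)=\nu_1a/t$ and $h(t)=\nu_1b/t$. By Lemma \ref{key}, only a fixed square $|a|,|b|\leq A$ contributes to $\Phi(t)$. On this square,
\[
d\eta\,d\varphi=(1+o(1))\,\nu_1^2\kappa^{-1}t^{-3}\,da\,db.
\]

On the layer $0$ use the coordinates $X=p/t$ and $Y=t(L/2-w)$, where $p=y\cdot u$. The layer becomes a uniformly random translate of
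\[
\mathcal L_t=\{(y\cdot u/t,\ -t\,y\cdot\nu):\ y\in\Z e_2+\Z e_3\}.
\]
Translation by $(1,1,1)$ maps the layer $-1$ onto the layer $0$. It adds $L$ to $w$ and a constant to $p$. We use it to move the section of $\cZ(t,v)$ in the layer $-1$ to the same plane.

By \eqref{depth}, for small $h\geq0$ the set $\cO_h$ contains the segment $\{p=0,\ 0\leq L/2-w\leq h/\nu_1\}$, and lies in the product of this segment with $\{|p|\leq r\}$. A symmetric statement holds for $\cO_{1-h}$. By \eqref{section}, the union of the two sections therefore differs by a set of area $O(1/t)$ from
\[
\Delta(a,b)=\{(X,Y):\ 0\leq X\leq1,\ Y\text{ lies between }0\text{ and }a+(b-a)X\}.
\]
Let $\mathfrak p(\mathcal L,\Delta)$ be the probability that a random translate of a lattice $\mathcal L$ misses $\Delta$. Altering $\Delta$ by a set of area $\ve$ changes it by at most $\ve/\covol(\mathcal L)$. Hence
\begin{equation}\label{limit}
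t^3\Phi(t)=G(\mathcal L_t)+o(1),\qquad G(\mathcal L)=\frac{\nu_1^2}{\pi\kappa}\int_{[-A,A]^2}\mathfrak p(\mathcal L,\Delta(a,b))\,da\,db.
\end{equation}
The same bound, applied to linear images of $\Delta(a,b)$, shows that $G$ is continuous.

Multiplication by a suitable unit of the quadratic field $\mathbb Q(\nu_2/\nu_3)$ defines an automorphism $U$ of $\Z e_2+\Z e_3$, of determinant $1$, with $w\circ U=\lambda^{-1}w$ for some $\lambda>1$. There is a real $\theta$ such that $p'=p+\theta w$ satisfies $p'\circ U=\lambda p'$. Let $\mathcal L'_t$ be defined like $\mathcal L_t$, with $p'$ in place of $p$. Then $\mathcal L'_{\lambda t}=\mathcal L'_t$, so these lattices form a compact set. Moreover $\mathcal L_t$ is obtained from $\mathcal L'_t$ by a shear of size $O(t^{-2})$.

Thus \eqref{limit} gives $t^3\Phi(t)=P(\log t)+o(1)$, where $P(\log t)=G(\mathcal L'_t)$. The function $P$ is continuous and has period $\log\lambda$. It is positive by Theorem \ref{plane}(i), and it is not constant by Theorem \ref{sparse}.\qed

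\section*{Index of notation}
\begin{center}\small
\begin{tabular}{lll}
$\cO$, $\cZ(t,v)$ & the lifted obstacle and the tube it sweeps out & Section 1.2\\
$\Phi$, $\sigma$, $N$ & distributions of free path lengths & \eqref{Phi}, \eqref{N}\\
$\alpha_k$, $\omega$, $\gamma$ & slope, Diophantine exponent, and $1+2/m$ & Section 1.3\\
$E_k$, $J$, $\Lambda_k$, $S_k$ & data attached to the layers of $k$ & Section \ref{layers}\\
$u$, $\varphi$, $\eta$, $h(s)$ & coordinates of a free path & Section \ref{layers}\\
$Q_k$, $\Psi$, $\beta$ & least height, its integral, and $m+(d-2)/2$ & Section 3.1\\
$q(t)$ & least size of an approximation to the slopes & Section \ref{secplane}\\
$\delta$ & maximum of $|h(s)|$ on $[0,t]$ & Section 3.4
\end{tabular}
\end{center}

\end{document}
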